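\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\Tr}{Tr}

\title{On explicit simplicial complexes\\ of large girth and large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lubotzky, Phillips and Sarnak \cite{LPS} used the Hoffman bound to obtain explicit graphs of girth greater than $g$ and chromatic number greater than $k$ whose size is polynomial in $k$. We prove the same in every dimension. For all $d$ and $g$ we construct explicit pure $d$-dimensional complexes, that is, $(d+1)$-uniform hypergraphs, on $n$ vertices with Berge girth greater than $g$ and independence number at most $n^{1-c}$, where $c=c(d,g)>0$. This gives an explicit form, of polynomial size, of the Erd\H{o}s--Hajnal theorem. It also gives a deterministic algorithm for the Sparse Incomparability Lemma whose running time is polynomial in the size of the target structures.
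\end{abstract}

\section{Introduction}

Erd\H{o}s \cite{Er} showed by a random construction that there are graphs of girth greater than $g$ and chromatic number greater than $k$, and that $k^{O(g)}$ vertices suffice. Explicit graphs of this size came from number theory, in the work of Lubotzky, Phillips and Sarnak \cite{LPS} and of Margulis \cite{Ma}. We shall use the following part of their results.

\begin{theorem}\label{LPS-theorem}(A. Lubotzky, R. Phillips, P. Sarnak, 1988, \cite{LPS})
Let $p\equiv 1 \pmod 4$ and $P\equiv 1\pmod{4p}$ be primes, and let $\Gamma=PSL_2(\F_P)$. There is an explicit set $S=\{s_1^{\pm1},\dots,s_{(p+1)/2}^{\pm1}\}$ of $p+1$ elements of $\Gamma$ whose Cayley graph has girth at least $2\log_p P$, and whose adjacency operator has norm at most $2\sqrt p$ on the functions of mean zero.
\end{theorem}

By the Hoffman bound \cite{Ho}, these graphs have chromatic number greater than $\sqrt p/2$. Thus for fixed girth their chromatic number can be a positive power of the number of vertices.

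Now let $X$ be a pure $d$-dimensional simplicial complex. Its $d$-faces, or \textit{facets}, form a $(d+1)$-uniform hypergraph. A set of vertices is \textit{independent} if it contains no facet. We write $\alpha(X)$ for the largest size of an independent set, and $\chi(X)$ for the least number of independent sets that cover the vertices. The \textit{girth} of $X$ is the length of a shortest Berge cycle of facets (see Section~\ref{Notations}). If the girth exceeds $g$, then any $g$ facets are glued together along vertices like a forest.

Erd\H{o}s and Hajnal \cite{EH} extended the theorem of Erd\H{o}s to every $d$. Again the proof is random, and $k^{O(dg)}$ vertices suffice, see \cite{EL}. Explicit examples were given by Lov\'asz \cite{Lo}, by Ne\v{s}et\v{r}il and R\"odl \cite{NR}, and by Alon, Kostochka, Reiniger, West and Zhu \cite{AKRWZ}. These constructions are recursive, and their size is far from polynomial in $k$. Kun \cite{Kun} gave an algorithm which runs in polynomial time when $d$, $g$ and $k$ are all fixed. It starts from a hypergraph of large girth and small independence ratio found by exhaustive search, and this takes time exponential in a power of $k$. The history of the problem is surveyed in \cite{Ne,Re}.

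Explicit bounds of the form $\alpha\le n^{1-c}$ have been studied for hypergraphs whose edges have small intersections, by Chattopadhyay and Goodman \cite{CG} and by Liu and Mubayi \cite{LM}. To our knowledge, no such bound was known for all $d$ even for $g=2$, where one only asks that two facets share at most one vertex.

It is natural to imitate the proof for graphs. Higher dimensional versions of the Hoffman bound were proved by Golubev \cite{Go} and later in \cite{BGP,FGL}. Evra, Golubev and Lubotzky \cite{EGL} showed by spectral methods that certain Ramanujan complexes have large chromatic number and large injectivity radius. As they point out, these complexes have girth $2$ in the above sense. In the other direction, on a complex of dimension $d\ge2$ and girth greater than $2$ the bound of \cite{Go} never exceeds $(d+1)/d$, see Remark~\ref{spectral-remark}. So a further idea is needed.

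Our main result is the following.

\begin{theorem}\label{main}
For all $d\ge1$ and $g\ge2$ there is a constant $C=C(d,g)$ with the following property. For every $k\ge2$ there is an explicit pure $d$-dimensional simplicial complex $X$ on $n\le k^C$ vertices, of girth greater than $g$, such that
$$
\alpha(X)<\frac nk\le n^{1-1/C},\quad\text{and hence}\quad \chi(X)>k\ge n^{1/C}.
$$
For fixed $d$ and $g$, the complex is computed deterministically in time polynomial in $k$.
\end{theorem}

The facets are given by a formula, which depends on two primes and a finite field. As with Ramanujan graphs, the complexes satisfy a mixing lemma, and they come in infinite families of bounded degree.

\begin{theorem}\label{mixing}
For all $d\ge1$ and $g\ge2$ there is an integer $J=J(d,g)$ with the following property. Let $p\equiv1\pmod4$ and $P\equiv1\pmod{4p}$ be primes with $p>J$ and $P>p^J$. Then there is an explicit pure $d$-dimensional complex $X^{p,P}$ on the vertex set $\Gamma=PSL_2(\F_P)$, with ordered facets and invariant under left translations, such that
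\begin{enumerate}
\item the girth of $X^{p,P}$ is greater than $g$;
\item every vertex lies in at most $p^J$ facets;
\item for all $A_1,\dots,A_{d+1}\subseteq\Gamma$, the proportion of facets that lie in $A_1\times\dots\times A_{d+1}$ differs from $\prod_i(|A_i|/|\Gamma|)$ by at most $4(d+1)/\sqrt p$.
\end{enumerate}
\end{theorem}

We should say what these theorems do not achieve. The exponent $C(d,g)$ is computable, but the proof gives only a bound of Ackermann type, whereas random complexes have $C=O(dg)$. The girth is an arbitrary constant, and does not grow like $\log n$ as it does in Theorem~\ref{LPS-theorem}.

The construction has two steps. In the first we build a hypergraph $H$ of large girth on a nilpotent group. It is $(d+1)$-partite, so its chromatic number is $2$. However, its edges carry labels in $\F_p$ which cannot be predicted by any product of functions of single vertices. We prove this by the PET induction of Bergelson \cite{Be}, in the nilpotent form due to Leibman \cite{Le}. The use of this induction to bound weighted averages by uniformity norms of the weight is also known in ergodic theory, see \cite{Fr}. In the second step we place copies of $H$ in the graph of Theorem~\ref{LPS-theorem} and let each label choose one step along an edge of that graph. The steps then behave as if they were independent, and the spectral gap of the graph finishes the proof. This step is in the spirit of the zig-zag product \cite{RVW} and of Kun's twisted product \cite{Kun}.

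Section~\ref{Notations} contains the definitions. The two steps are carried out in Sections~\ref{Base} and~\ref{Main-proof}. In Section~\ref{Structures} we extend the result to relational structures and obtain the Sparse Incomparability Lemma in time polynomial in the size of the targets.

\section{Notations and definitions}\label{Notations}

We write $r=d+1$ and $[r]=\{1,\dots,r\}$. The symbol $\E$ denotes the uniform average over a finite set, and $\|\cdot\|_2$ is the norm with respect to this average. A complex-valued function is \textit{bounded} if its absolute value is at most $1$.

\paragraph{Hypergraphs and girth}
A \textit{hypergraph} $H$ consists of a finite vertex set $V(H)$ and a finite indexed family $E(H)$ of edges. An edge $e$ is a tuple $(v_1(e),v_2(e),\dots)$ of at least two distinct vertices. The hypergraph is \textit{$r$-uniform} if all the tuples have length $r$.

A \textit{cycle} of length $m\ge2$ consists of $m$ distinct edges $e_j$ and $m$ distinct vertices $v_j$, indexed by $j\in\mathbb Z/m\mathbb Z$, such that $v_j$ lies in both $e_j$ and $e_{j+1}$. The \textit{girth} is the least length of a cycle. So the girth exceeds $g$ exactly when the bipartite incidence graph of $H$ has no cycle of length at most $2g$. In that case a non-backtracking walk in the incidence graph, of length between $1$ and $2g$, has distinct endpoints.

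If the girth exceeds $2$, then different edges have different underlying sets. An $r$-uniform hypergraph of this kind without isolated vertices is the same as a pure $d$-dimensional complex of girth greater than $2$ with ordered facets.

\paragraph{Discrepancy}
The \textit{discrepancy} of an $r$-uniform hypergraph $X$ is
$$
\disc(X)=\max_{f_1,\dots,f_r:V(X)\to[0,1]}\Big|\E_{e}\prod_{i=1}^r f_i(v_i(e))-\prod_{i=1}^r\E f_i\Big|.
$$
Taking every $f_i$ to be the indicator of a largest independent set gives
\begin{equation}\label{disc-alpha}
\alpha(X)\le \disc(X)^{1/r}\,|V(X)|.
\end{equation}

\begin{remark}\label{spectral-remark}
Let $\kappa_j$ be the minimal degree of a $j$-face of $X$, and let $\mu_j$ be the largest eigenvalue of the $j$-th upper Laplacian. The bound of \cite{Go} is $\chi(X)\ge1/(1-\rho)$, where
$$
\rho=\frac{\kappa_{d-1}}{\mu_{d-1}}\prod_{j=0}^{d-2}\frac{\kappa_j+j+1}{\mu_j}.
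$$
Suppose that $d\ge2$ and that the girth exceeds $2$. Then each face of positive dimension lies in only one facet, so $\kappa_j=d-j$ and $\mu_j=d+1$ for $1\le j\le d-1$. Since $\mu_0\ge\kappa_0+1$, we get $\rho\le1/(d+1)$. The bound is therefore at most $(d+1)/d$.
\end{remark}

\paragraph{Uniformity norms}
Let $F$ be a finite field and $w:F\to\mathbb C$. Put $\partial_hw(t)=w(t+h)\overline{w(t)}$. The Gowers norms are defined by
$$
\|w\|_{U^1}=|\E w|,\qquad \|w\|_{U^{T+1}}^{2^{T+1}}=\E_{h\in F}\|\partial_hw\|_{U^T}^{2^T}.
$$
Equivalently, $\|w\|_{U^T}^{2^T}=\E_{t,h_1,\dots,h_T}\partial_{h_1}\cdots\partial_{h_T}w(t)$. We use the standard inequality $\|w\|_{U^T}\le\|w\|_{U^{T+1}}$, see \cite[Chapter 11]{TV}.

\paragraph{Labellings}
Let $p$ be a prime. A \textit{labelling} of a hypergraph assigns an element $y(e,v)\in\F_p$ to each edge $e$ and each vertex $v$ of $e$. We abbreviate $y_i(e)=y(e,v_i(e))$.

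\begin{definition}\label{equidistributed}
A labelling of an $r$-uniform hypergraph $H$ is \textit{equidistributed} if for all functions $\varphi_1,\dots,\varphi_r:V(H)\times\F_p\to[0,1]$,
$$
\Big|\E_e\prod_{i=1}^r\varphi_i\big(v_i(e),y_i(e)\big)-\E_e\prod_{i=1}^r\ \E_{y\in\F_p}\varphi_i\big(v_i(e),y\big)\Big|\le\frac1p.
$$
\end{definition}

\section{A labelled hypergraph of large girth}\label{Base}

The goal of this section is the following proposition.

\begin{proposition}\label{base-proposition}
For all $r,g\ge2$ there is an integer $K=K(r,g)$ such that for every prime $p>K$ there is an explicit $r$-uniform hypergraph $H$ of girth greater than $g$, with at most $p^K$ vertices and at most $p^K$ edges, together with an explicit equidistributed labelling by $\F_p$.
\end{proposition}

Let $F$ be a finite field with $q$ elements, to be specified later. Let $\mathcal A$ be the $F$-algebra of polynomials in the non-commuting variables $Z_{i,j}$, where $i\in[r]$ and $0\le j\le2g-1$, in which all words of length greater than $2g$ are set to zero. The span $\mathcal N$ of the nonempty words is a nilpotent ideal. Its dimension is
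$$
N=\sum_{\ell=1}^{2g}(2rg)^\ell .
$$
So $G=1+\mathcal N$ is a group of order $q^N$. For $i\in[r]$ and $t\in F$ put
$$
a_i(t)=1+\sum_{j=0}^{2g-1}t^jZ_{i,j}\in G.
$$
The hypergraph $H$ has vertex set $[r]\times G$. Its edges are indexed by the pairs $(u,t)\in G\times F$, and the $i$-th vertex of the edge $(u,t)$ is
$$
v_i(u,t)=\big(i,\ u\,a_i(t)\big).
$$

The girth is estimated by the classical argument of Magnus \cite{Mg}.

\begin{lemma}\label{base-girth}
The girth of $H$ is greater than $g$.
\end{lemma}

\begin{proof}
Suppose that the edges $(u_j,t_j)$, $j\in\mathbb Z/m\mathbb Z$, form a cycle, where $2\le m\le g$. Let the vertex of the cycle between the edges $j$ and $j+1$ have first coordinate $i_j$. Then
$$
u_j\,a_{i_j}(t_j)=u_{j+1}\,a_{i_j}(t_{j+1}).
$$
We have $t_j\ne t_{j+1}$, since otherwise the two edges would be equal. We also have $i_j\ne i_{j+1}$, since different vertices of an edge have different first coordinates. Going around the cycle gives
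$$
\prod_{j=1}^m a_{i_j}(t_j)\,a_{i_j}(t_{j+1})^{-1}=1.
$$
The left side has the form $\prod_{\ell=1}^{2m}(1+Y_\ell)^{\pm1}$. Here each $Y_\ell$ is one of the linear forms $a_i(t)-1$, and $Y_\ell\ne Y_{\ell+1}$ for $1\le\ell<2m$.

By the Vandermonde determinant, any collection of at most $2g$ distinct forms $a_i(t)-1$ is linearly independent. So the distinct forms among the $Y_\ell$ extend to a basis of the space of linear forms. The words of length at most $2g$ in this basis form a basis of $\mathcal A$.

Expand the product in these words, and consider the word $Y_1Y_2\cdots Y_{2m}$. The $\ell$-th factor contributes a power of $Y_\ell$. Our word has no two equal adjacent letters, so each of these powers has exponent at most $1$. It has length $2m$, so all the exponents equal $1$. Hence its coefficient is $\pm1$, and the product is not $1$.
\end{proof}

The next lemma is the analytic part of the construction. It is essential that $T$ does not depend on the field.

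\begin{lemma}\label{PET}
There is a positive integer $T=T(r,g)$ such that for every finite field $F$, all bounded functions $f_1,\dots,f_r$ on $G$ and every bounded function $w$ on $F$,
$$
\Big|\E_{u\in G,\ t\in F}\ w(t)\prod_{i=1}^rf_i\big(u\,a_i(t)\big)\Big|\le\|w\|_{U^T}.
$$
\end{lemma}

\begin{proof}
We prove a more general statement by induction.

\paragraph{Polynomial maps:}
Let $z$ be a variable that commutes with $\mathcal A$. Let $R\subseteq\mathcal A[z]$ be the span of the monomials $z^jW$, where $W$ is a word of some length $1\le\ell\le2g$ and $0\le j\le(2g-1)\ell$. Give this monomial the \textit{weight} $2g\ell-j$. The weights lie between $1$ and $M=4g^2$. The product of two such monomials is either zero or a monomial of the same kind, and in the second case the weights add. So $R$ is a nilpotent graded algebra, and $\mathcal P=1+R$ is a group. For each $t\in F$, the substitution $z=t$ is a homomorphism $\mathcal P\to G$, written $a\mapsto a(t)$.

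The \textit{leading term} of a nonzero element of $R$ is its nonzero homogeneous component of least weight. For $a\in\mathcal P\setminus\{1\}$, let $\lead(a)$ be the leading term of $a-1$, and let $\nu(a)$ be its weight. For $h\in F$ write $a^h(z)=a(z+h)$. We need two facts.
\begin{enumerate}
\item[(a)] If $a\in\mathcal P\setminus\{1\}$, then $a^h\in\mathcal P\setminus\{1\}$ and $\lead(a^h)=\lead(a)$. Indeed, $(z+h)^jW-z^jW$ is a combination of monomials of $R$ of larger weight than $z^jW$.
\item[(b)] If $a,c\in\mathcal P$ are distinct, then $\lead(c^{-1}a)$ is the leading term of $a-c$. Indeed, $c^{-1}a-1=c^{-1}(a-c)$ and $c^{-1}\in1+R$.
\end{enumerate}

A \textit{system} is a finite set $\mathcal S\subseteq\mathcal P$ containing $1$. Its \textit{type} is the vector $\mathbf n=(n_1,\dots,n_M)$, where $n_\nu$ is the number of distinct leading terms of weight $\nu$ among the elements of $\mathcal S\setminus\{1\}$. Order the vectors of $M$ non-negative integers lexicographically, with $n_1$ the most significant entry. This is a well-ordering. We may therefore define positive integers $T(\mathbf n,s)$, for all $s\ge1$, by $T(\mathbf 0,s)=1$ and
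$$
T(\mathbf n,s)=1+\max\Big\{T(\mathbf n',2s)\ :\ \mathbf n'<\mathbf n,\ \sum_\nu n'_\nu\le2s\Big\}\qquad(\mathbf n\ne\mathbf 0).
$$
The maximum is over a finite nonempty set, and these numbers do not depend on $F$.

We claim that if $\mathcal S$ has type $\mathbf n$ and at most $s$ elements, and if $w$ and the functions $f_a$, $a\in\mathcal S$, are bounded, then
\begin{equation}\label{PET-claim}
|\Lambda|\le\|w\|_{U^{T(\mathbf n,s)}},\qquad\text{where}\quad\Lambda=\E_{u,t}\ w(t)\prod_{a\in\mathcal S}f_a\big(u\,a(t)\big).
\end{equation}
The lemma is the case $\mathcal S=\{1,a_1,\dots,a_r\}$, with the constant function $1$ attached to the identity. This system has type $(r,0,\dots,0)$.

We prove \eqref{PET-claim} by induction on $\mathbf n$, for all $s$ at once. If $\mathbf n=\mathbf 0$, then $\mathcal S=\{1\}$ and $|\Lambda|\le|\E w|$, as required. Assume now that $\mathcal S^*=\mathcal S\setminus\{1\}$ is nonempty.

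\paragraph{Differencing:}
The factor attached to the identity depends only on $u$. By the Cauchy--Schwarz inequality,
$$
|\Lambda|^2\le\E_u\Big|\E_t\ w(t)\prod_{a\in\mathcal S^*}f_a\big(u\,a(t)\big)\Big|^2=\E_{h\in F}\Lambda_h,
$$
where
$$
\Lambda_h=\E_{u,t}\ \partial_hw(t)\prod_{a\in\mathcal S^*}f_a\big(u\,a^h(t)\big)\,\overline{f_a\big(u\,a(t)\big)}.
$$
Fix $h$, and let $\mathcal S_h=\mathcal S^*\cup\{a^h:a\in\mathcal S^*\}$. By (a), this set does not contain $1$, and its elements have the same set of leading terms as those of $\mathcal S^*$.

Choose $c\in\mathcal S^*$ for which $\mu=\nu(c)$ is as large as possible. For each $t$, replace $u$ by $u\,c(t)^{-1}$ in the average defining $\Lambda_h$, and multiply together any functions attached to the same element of $\mathcal S_h$. This writes $\Lambda_h$ as an average of the form \eqref{PET-claim}, with $\partial_hw$ in place of $w$, for the system $\mathcal S'=c^{-1}\mathcal S_h$. This system contains $1$ and has at most $2s$ elements.

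\paragraph{The type decreases:}
Let $a\in\mathcal S_h\setminus\{c\}$. Then $\nu(a)\le\mu$, and by (b) there are three cases.
\begin{itemize}
\item[--] If $\nu(a)<\mu$, then $\lead(c^{-1}a)=\lead(a)$.
\item[--] If $\nu(a)=\mu$ and $\lead(a)\ne\lead(c)$, then $\lead(c^{-1}a)=\lead(a)-\lead(c)$, which has weight $\mu$.
\item[--] If $\lead(a)=\lead(c)$, then $\nu(c^{-1}a)>\mu$.
\end{itemize}
Hence the type $\mathbf n'$ of $\mathcal S'$ satisfies $n'_\nu=n_\nu$ for $\nu<\mu$, and $n'_\mu=n_\mu-1$. So $\mathbf n'<\mathbf n$. Also $\sum_\nu n'_\nu\le|\mathcal S'|\le2s$.

\paragraph{Conclusion:}
Put $T=T(\mathbf n,s)$, so that $T(\mathbf n',2s)\le T-1$. By induction and the monotonicity of the Gowers norms, $|\Lambda_h|\le\|\partial_hw\|_{U^{T-1}}$ for every $h$. By H\"older's inequality,
$$
|\Lambda|^2\le\E_h\|\partial_hw\|_{U^{T-1}}\le\Big(\E_h\|\partial_hw\|_{U^{T-1}}^{2^{T-1}}\Big)^{1/2^{T-1}}=\|w\|_{U^T}^2 .
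$$
This proves \eqref{PET-claim}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{base-proposition}]
Let $T$ be given by Lemma~\ref{PET}, and put
$$
B=1+(r+1)2^{T+r},\qquad K=B(N+1).
$$
Let $p>K$ be a prime. In particular $p>T+r$. Take $F$ to be the field with $q=p^B$ elements. Then $H$ has $rq^N\le p^K$ vertices and $q^{N+1}=p^K$ edges, and its girth is greater than $g$ by Lemma~\ref{base-girth}. Label the edges by
$$
y_i(u,t)=\Tr\big(t^{T+i}\big),\qquad i\in[r],
$$
where $\Tr:F\to\F_p$ is the trace.

Let $\psi$ be a nontrivial additive character of $\F_p$. For a nonzero vector $\theta\in\F_p^r$ put
$$
w_\theta(t)=\psi\Big(\Tr\sum_{i=1}^r\theta_it^{T+i}\Big).
$$
The polynomial inside the trace has some degree $D$ with $T<D\le T+r<p$. If $\gamma\ne0$ is its leading coefficient, then its $D$-fold difference in the directions $h_1,\dots,h_D$ equals $D!\,\gamma\,h_1\cdots h_D$, and $D!\,\gamma\ne0$ in $F$. Averaging over $h_D$ first, we find
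$$
\|w_\theta\|_{U^D}^{2^D}=\Pr[h_1\cdots h_{D-1}=0]\le\frac Dq\le p^{1-B}.
$$
Therefore
\begin{equation}\label{weyl}
\|w_\theta\|_{U^T}\le\|w_\theta\|_{U^D}\le p^{(1-B)/2^{T+r}}=p^{-(r+1)}.
\end{equation}

Now let $\varphi_1,\dots,\varphi_r$ be as in Definition~\ref{equidistributed}. Expand each of them in the label:
$$
\varphi_i\big((i,u),y\big)=\sum_{\xi\in\F_p}f_{i,\xi}(u)\,\psi(\xi y).
$$
The functions $f_{i,\xi}$ on $G$ are bounded, and $f_{i,0}(u)=\E_y\varphi_i((i,u),y)$. The difference to be estimated in Definition~\ref{equidistributed} is thus
$$
\sum_{\theta\in\F_p^r\setminus\{0\}}\ \E_{u,t}\ w_\theta(t)\prod_{i=1}^rf_{i,\theta_i}\big(u\,a_i(t)\big).
$$
By Lemma~\ref{PET} and \eqref{weyl}, its absolute value is at most $p^r\cdot p^{-(r+1)}=1/p$.
\end{proof}

\section{Proof of the Main Theorem}\label{Main-proof}

We now turn a labelled hypergraph into a hypergraph on $PSL_2(\F_P)$. For use in Section~\ref{Structures}, we do not assume that it is uniform.

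Let $p\ge13$ be a prime with $p\equiv1\pmod4$, and put $b=\lfloor\sqrt p\rfloor$. Note that $b\ge p^{1/3}$. Let $H$ be a hypergraph of girth greater than $g$ with a labelling by $\F_p$. Choose an integer $L\ge1$ and a prime $P\equiv1\pmod{4p}$ such that
\begin{equation}\label{conditions}
b^L\ge|V(H)|\qquad\text{and}\qquad P>p^{2g(2L+1)}.
\end{equation}
Let $\Gamma$ and $S$ be as in Theorem~\ref{LPS-theorem}. We set aside $b+1$ of the generators to encode the vertices of $H$, and use the others to encode the labels.
\begin{itemize}
\item[--] Assign to the vertices $v\in V(H)$ distinct words $\omega_v$ of length $L$ in the letters $s_1,\dots,s_b$, for instance in lexicographic order. Put
$$
\tau_v=\omega_v\,s_{b+1}\,\omega_v^{-1}.
$$
\item[--] Let $\Sigma=S\setminus\{s_1^{\pm1},\dots,s_{b+1}^{\pm1}\}$. This set has $p-2b-1\ge1$ elements. Fix any surjection $y\mapsto\sigma_y$ from $\F_p$ onto $\Sigma$.
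\end{itemize}
The hypergraph $X(H)$ has vertex set $\Gamma$. Its edges are indexed by the pairs $(x,e)\in\Gamma\times E(H)$, and the $i$-th vertex of the edge $(x,e)$ is
\begin{equation}\label{facet}
x\;\tau_{v_i(e)}\;\sigma_{y_i(e)} .
\end{equation}

\begin{lemma}\label{free}
No nonempty reduced word of length at most $4g$ in the letters $\tau_v^{\pm1}$, $v\in V(H)$, and the letters of $\Sigma$ is equal to $1$ in $\Gamma$.
\end{lemma}

\begin{proof}
Split the word into maximal blocks, each of which is either a nonzero power of a single $\tau_v$ or a nonempty reduced word in $\Sigma$. Substitute $\tau_v^j=\omega_vs_{b+1}^j\omega_v^{-1}$. Any two consecutive pieces of the form $s_{b+1}^j$ or a word in $\Sigma$ are now separated by $\omega_v^{\pm1}$, or by $\omega_v^{-1}\omega_{v'}$ with $v\ne v'$. Each of these separators reduces to a nonempty word in $s_1^{\pm1},\dots,s_b^{\pm1}$.

So we obtain a nonempty reduced word in $S$. Its length is at most $4g(2L+1)$, which is less than $2\log_pP$ by \eqref{conditions}. By the girth bound of Theorem~\ref{LPS-theorem}, it is not $1$ in $\Gamma$.
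\end{proof}

In particular, the vertices \eqref{facet} of one edge are distinct, so $X(H)$ is a hypergraph in our sense.

\begin{lemma}\label{girth}
The girth of $X(H)$ is greater than $g$.
\end{lemma}

\begin{proof}
Suppose that the edges $(x_j,e_j)$, $j\in\mathbb Z/m\mathbb Z$, form a cycle, where $2\le m\le g$. The vertex of the cycle between the edges $j$ and $j+1$ can be written in two ways:
$$
x_j\,\tau_{v_j}\,\rho_j=x_{j+1}\,\tau_{v_j'}\,\rho_j'.
$$
Here $v_j$ is a vertex of $e_j$, $v_j'$ is a vertex of $e_{j+1}$, and $\rho_j=\sigma_{y(e_j,v_j)}$, $\rho_j'=\sigma_{y(e_{j+1},v_j')}$. The two vertices of the cycle that lie on the edge $(x_j,e_j)$ are distinct, so
\begin{equation}\label{turn}
v_{j-1}'\ne v_j\qquad\text{for all }j.
\end{equation}
Put $Q_j=\tau_{v_j}\,\rho_j\,(\rho_j')^{-1}\,\tau_{v_j'}^{-1}$. Then $x_{j+1}=x_jQ_j$, and so $Q_1\cdots Q_m=1$ in $\Gamma$.

Call an index $j$ \textit{internal} if $v_j=v_j'$ and $\rho_j=\rho_j'$. For such an index $Q_j=1$ and $x_j=x_{j+1}$, and therefore $e_j\ne e_{j+1}$. If all the indices were internal, then by \eqref{turn} the sequence $v_m,e_1,v_1,\dots,e_m,v_m$ would be a closed non-backtracking walk of length $2m$ in the incidence graph of $H$. This is impossible, so some index is not internal.

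If $j$ is not internal, then $Q_j$ reduces to a word in the letters of Lemma~\ref{free} that begins with $\tau_{v_j}$ and ends with $\tau_{v_j'}^{-1}$. Indeed, either $\rho_j\ne\rho_j'$ and nothing cancels, or $\rho_j=\rho_j'$ and $v_j\ne v_j'$.

Let $j<\ell$ be two consecutive non-internal indices in $\{1,\dots,m\}$. The indices between them are internal, so by \eqref{turn} the sequence
$$
v_j',\ e_{j+1},\ v_{j+1},\ e_{j+2},\ \dots,\ e_\ell,\ v_\ell
$$
is a non-backtracking walk of length $2(\ell-j)\le2g$ in the incidence graph of $H$. Hence $v_j'\ne v_\ell$, and there is no cancellation between $Q_j$ and $Q_\ell$.

It follows that $Q_1\cdots Q_m$ reduces to a nonempty word of length at most $4g$. This contradicts Lemma~\ref{free}.
\end{proof}

\begin{lemma}\label{disc}
Let $H_0$ be an $r$-uniform subhypergraph of $H$ on which the labelling is equidistributed. Then the edges $(x,e)$ with $x\in\Gamma$ and $e\in E(H_0)$ form a hypergraph on $\Gamma$ of discrepancy at most $4r/\sqrt p$.
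\end{lemma}

\begin{proof}
Define an operator on the functions on $\Gamma$ by
$$
(Af)(x)=\E_{y\in\F_p}f(x\sigma_y).
$$
The operator $pA$ is obtained from the adjacency operator of the Cayley graph of $S$ by removing $2b+2$ translation operators and adding $2b+1$ others. By Theorem~\ref{LPS-theorem}, the norm of $A$ on the functions of mean zero is at most
$$
\frac{2\sqrt p+4b+3}{p}\le\frac7{\sqrt p}.
$$
If $f:\Gamma\to[0,1]$, then $\|f-\E f\|_2\le1/2$, and so
\begin{equation}\label{smooth}
\|Af-\E f\|_2\le\frac7{2\sqrt p}.
\end{equation}

Let $f_1,\dots,f_r:\Gamma\to[0,1]$. For a fixed $x$, apply Definition~\ref{equidistributed} to the functions $\varphi_i(v,y)=f_i(x\tau_v\sigma_y)$. Averaging the result over $x$ gives
$$
\Big|\E_{x,e}\prod_{i=1}^rf_i\big(x\tau_{v_i(e)}\sigma_{y_i(e)}\big)-\E_{x,e}\prod_{i=1}^r(Af_i)\big(x\tau_{v_i(e)}\big)\Big|\le\frac1p,
$$
where $e$ runs over $E(H_0)$. All the factors lie in $[0,1]$, and for each fixed $e$ the element $x\tau_{v_i(e)}$ is uniformly distributed in $\Gamma$. So by \eqref{smooth},
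$$
\Big|\E_{x,e}\prod_{i=1}^r(Af_i)\big(x\tau_{v_i(e)}\big)-\prod_{i=1}^r\E f_i\Big|\le\sum_{i=1}^r\|Af_i-\E f_i\|_2\le\frac{7r}{2\sqrt p}.
$$
The two errors add up to at most $4r/\sqrt p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mixing}]
Let $r=d+1$, let $K=K(r,g)$ be given by Proposition~\ref{base-proposition}, and put
$$
L=3K,\qquad J=2g(2L+1).
$$
For $p>J$, let $H$ be the labelled hypergraph of that proposition. Then $b^L\ge p^K\ge|V(H)|$, so \eqref{conditions} holds whenever $P>p^J$. Let $X^{p,P}$ be the complex whose facets are the edges of $X(H)$.

It is invariant under left translations by \eqref{facet}. Each vertex lies in exactly $r|E(H)|\le p^{K+1}\le p^J$ facets. The bound on the girth is Lemma~\ref{girth}, and the mixing property is Lemma~\ref{disc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p$ be the least prime with $p\equiv1\pmod4$ and $p>\max\{J,\,16r^2k^{2r}\}$. Then $p=O(k^{2r})$, where the implied constant depends on $d$ and $g$. Let $P$ be the least prime with $P\equiv1\pmod{4p^J}$. Then $P>p^J$, and $P\le p^{O(J)}$ by Linnik's theorem \cite{Li}. So $X=X^{p,P}$ has $n\le P^3\le k^C$ vertices for a suitable $C=C(d,g)$, and its girth is greater than $g$.

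Its discrepancy is at most $4r/\sqrt p<k^{-r}$. By \eqref{disc-alpha} we get $\alpha(X)<n/k$, and hence $\chi(X)\ge n/\alpha(X)>k$.

The two primes, the field with $p^B$ elements and the set $S$ can all be found in time polynomial in $k$. The facets are then listed by \eqref{facet}.
\end{proof}

\section{Relational structures}\label{Structures}

Fix a finite relational signature. A \textit{homomorphism} $\mathbf A\to\mathbf B$ between two structures is a map that sends each tuple of each relation of $\mathbf A$ to a tuple of the same relation of $\mathbf B$. The \textit{incidence multigraph} of $\mathbf A$ joins each tuple of each relation to its entries, with multiplicity. We say that $\mathbf A$ has girth greater than $g$ if this multigraph has no cycle of length at most $2g$.

The Sparse Incomparability Lemma says that every structure can be replaced by one of large girth without affecting the existence of homomorphisms to small targets. Feder and Vardi \cite{FV} did this by a randomized algorithm. Kun \cite{Kun} made the algorithm deterministic when the size of the targets is bounded by a constant. The next theorem removes that restriction.

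\begin{theorem}\label{SIL}
Fix a finite relational signature and an integer $g\ge2$. There is a deterministic algorithm which, given a finite structure $\mathbf A$ and an integer $k\ge2$, constructs in time polynomial in $k$ and the size of $\mathbf A$ a structure $\mathbf A'$ such that
\begin{enumerate}
\item the girth of $\mathbf A'$ is greater than $g$;
\item there is a homomorphism $\mathbf A'\to\mathbf A$;
\item if $\mathbf B$ has at most $k$ elements, then there is a homomorphism $\mathbf A'\to\mathbf B$ if and only if there is a homomorphism $\mathbf A\to\mathbf B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r\ge2$ bound the arities, and choose $p$ as in the proof of Theorem~\ref{main}. We may assume that $\mathbf A$ has a tuple of length at least $2$, since otherwise we can take $\mathbf A'=\mathbf A$.

For each relation of $\mathbf A$ of arity $s\ge2$ and each tuple $\mathbf a=(a_1,\dots,a_s)$ in it, take a separate copy $H_{\mathbf a}$ of the labelled hypergraph of Proposition~\ref{base-proposition}, and keep only the first $s$ vertices of each edge. Its girth is still greater than $g$. Its labelling is still equidistributed, as one sees by taking $\varphi_i=1$ for $i>s$. Let $H$ be the disjoint union of all the $H_{\mathbf a}$.

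Let $L\ge1$ be minimal with $b^L\ge|V(H)|$. Then $p^L\le b^{3L}\le(b\,|V(H)|)^3$. By Linnik's theorem, the least prime $P\equiv1\pmod{4p^{2g(2L+1)}}$ is polynomial in $k$ and the size of $\mathbf A$, and it satisfies \eqref{conditions}. Form the hypergraph $X(H)$ on $\Gamma$.

The elements of $\mathbf A'$ are the pairs $(a,x)$, where $a$ is an element of $\mathbf A$ and $x\in\Gamma$. Such a pair belongs to the same unary relations as $a$. For each edge $(x_1,\dots,x_s)$ of $X(H)$ that comes from $H_{\mathbf a}$, put the tuple $((a_1,x_1),\dots,(a_s,x_s))$ in the relation from which $\mathbf a$ was taken.

Tuples of length one lie on no cycle. Apart from them, the incidence graph of $\mathbf A'$ arises from that of $X(H)$ by splitting vertices, which cannot decrease the girth. So the first assertion follows from Lemma~\ref{girth}. The projection $(a,x)\mapsto a$ is a homomorphism. This proves the second assertion and one direction of the third.

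For the other direction, let $h':\mathbf A'\to\mathbf B$ be a homomorphism. For each element $a$ of $\mathbf A$, let $h(a)$ be a most frequent value of $h'(a,\cdot)$. Then the set
$$
\Gamma_a=\{x\in\Gamma:h'(a,x)=h(a)\}
$$
has at least $|\Gamma|/k$ elements. The map $h$ clearly preserves the unary relations. Let $\mathbf a=(a_1,\dots,a_s)$ be a tuple of a relation of arity $s\ge2$. Since $4s/\sqrt p<k^{-s}$, Lemma~\ref{disc} gives an edge of $X(H)$ that comes from $H_{\mathbf a}$ and lies in $\Gamma_{a_1}\times\dots\times\Gamma_{a_s}$. The corresponding tuple of $\mathbf A'$ is mapped by $h'$ to $(h(a_1),\dots,h(a_s))$. So $h$ is a homomorphism.
\end{proof}

Since $k$ may now grow with the input, the chromatic number can be preserved exactly.

\begin{corollary}
For all $d\ge1$ and $g\ge2$ there is $c>0$ such that it is NP-hard to approximate, within a factor $n^c$, the chromatic number of a pure $d$-dimensional complex with $n$ vertices and girth greater than $g$.
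\end{corollary}

\begin{proof}
Let $Y$ be a graph on $m\ge2$ vertices, none of them isolated. Let $\mathbf A$ be the structure on its vertex set with one relation of arity $d+1$, containing a tuple $(u,v,\dots,v)$ for each edge $uv$. Apply Theorem~\ref{SIL} with $k=m$. The tuples of $\mathbf A'$ are the facets of a pure $d$-dimensional complex $X$ of girth greater than $g$ on $n\le m^{O(1)}$ vertices.

A proper coloring of $Y$, or of $X$, with $j$ colors is the same as a homomorphism from $\mathbf A$, or from $\mathbf A'$, to the structure on $[j]$ whose relation consists of all non-constant tuples. Hence $\chi(X)=\chi(Y)$. By a theorem of Zuckerman \cite{Zu}, for every $\varepsilon>0$ it is NP-hard to approximate $\chi(Y)$ within a factor $m^{1-\varepsilon}$.
\end{proof}

\begin{remark}
The large exponent in Theorem~\ref{main} comes from the number $T$ of differencing steps in Lemma~\ref{PET}. The rest of the proof gives $C=O(rgK)$, where $K$ is the exponent in Proposition~\ref{base-proposition}. So an explicit equidistributed labelling of a smaller hypergraph of girth greater than $g$ would improve $C$ at once. Whether one can reach the exponent $O(dg)$ of the random construction remains open.
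\end{remark}

\end{document}
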